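\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\del}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Irreducible modules and rationality for the vertex operator\\
algebras $\mathcal W(2,8k)$ of central charge $1-24k$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Flohr's $\mathcal W$-algebras $\mathcal W(2,8k)$ of central charge $1-24k$ are
constructed as vertex operator algebras for all positive $k\in\frac14\Z$. They are
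proved to be $C_2$-cofinite and rational, and their irreducible modules are classified.
\end{abstract}

\section{Introduction}

Let $N\geq3$ be an integer and put $k=(N-2)/4$. This paper is about an extension
$U=\mathcal W(2,8k)$ of the Virasoro vertex operator algebra of central charge
$c=1-24k$ by a primary field of weight $8k$. We prove that $U$ exists, that it is
$C_2$-cofinite and rational, and that it has exactly $2N+2$ irreducible modules, whose
characters we compute. When $k$ is an integer we also obtain the rationality of the
larger algebra $\mathcal W(2,3k)$.

The interest of these algebras comes from the effective central charge
$\tilde c=c-24h_{\min}$, where $h_{\min}$ is the least weight of a module. Strongly
rational vertex operator algebras with $c=\tilde c=1$ have recently been classified
(see \cite{GR}, \cite{X}). They are the rank one lattice algebras and their orbifolds.
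It has been expected since the early 1990s that there is a further infinite series with
$\tilde c=1$ and $c\neq1$. Its first members were studied by computer in \cite{EFH}.
Flohr \cite{F} described the whole series by screened free fields and derived its
weights, characters and fusion rules. The list in Table 1 below is his. His arguments
are those of the physics literature, where rationality means the finiteness of such a
list. Modular data of the same shape have since appeared in the nonunitary Haagerup
theories proposed in \cite{GKL} (cf.\ \cite{EG}).

For some small $N$ the algebra can be recognized. The cases $N=3,4,6$ correspond to a
product of two Virasoro minimal models, a Neveu--Schwarz minimal model and a
$\mathcal W_3$ minimal model, for which see \cite{W}, \cite{Ad}, \cite{Ar}. For general
$N$ we know of no earlier proof of $C_2$-cofiniteness, of complete reducibility, or of
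the completeness of Flohr's list.

Our method is taken from the work of Abe and Dong \cite{AD} on $V_L^+$, which extends
\cite{DN}. They restrict a simple module for Zhu's algebra to the subalgebra $M(1)^+$
and so attach momenta $\lambda$ to it. Identities between $[\omega]$ and the lattice
vectors $[E^\alpha]$ then force $\lambda$ to lie in the dual lattice and to be shortest
in its coset, and the module is recovered from $\lambda$. We replace $M(1)^+$ by the
Virasoro algebra and $E^\alpha$ by a primary vector $W$ of weight $3k$. This vector
shifts the Virasoro momentum by $\pm\sqrt k$ or $\pm\sqrt{k+1}$, so two incommensurable
lattices take the place of $L$.

One ingredient of \cite{AD} is missing here. There the identities can be evaluated on
modules which are known in advance, whereas we start with almost none. We obtain the
identities instead from the fourth order differential equation satisfied by the two
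point function of $W$ on a top level. This equation has a quadratic first integral.
The irrationality of $\sqrt{k(k+1)}$ prevents the integral from vanishing, and this
forces the momentum to be shortest in its coset.

Two questions are left open. We do not show that these algebras complete the
classification for $\tilde c=1$, as asserted in \cite{F}, and we do not treat their
analogues of higher rank.

Section 2 collects the results that we quote. Section 3 constructs $U$ and a
$U$-module $J$ containing $W$. In Section 4 we find spanning sets and prove
$C_2$-cofiniteness. The differential equation is derived in Section 5. Section 6 treats
the irreducible modules whose lowest weight does not drop under fusion with $J$.
Section 7 treats the others and proves the main result, Theorem \ref{main}.

\section{Vertex operator algebras and modules}

By a module we mean a grading-restricted generalized module, so $L(0)$ need not be
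semisimple. An indecomposable module $M$ has a lowest weight $h(M)$, and the
corresponding generalized eigenspace $M(0)$ is its top level. Zhu's algebra $A(V)$ acts
on $M(0)$ by the zero modes $o(u)$, and $M\mapsto M(0)$ is a bijection on irreducible
objects \cite{Z}. The element $[\omega]$ is central. We write $C_2(M)$ for the span of
all $u_{-2}a$ with $u\in V$, $a\in M$. Homogeneous generators of the commutative algebra
$V/C_2(V)$ also generate $A(V)$. We call $V$ \emph{strongly rational} if it is simple,
self-dual, of CFT type, rational and $C_2$-cofinite.

\begin{theorem}\label{general}
Let $V$ be simple, $C_2$-cofinite and of CFT type.

(1) {\rm(\cite{ABD}, \cite{H1}, \cite{HLZ})} Every weak module is a sum of modules, and
every module has finite length. The modules form a braided tensor category, whose
associativity is given by that of intertwining operators.

(2) {\rm(\cite{Mi}; see also \cite{R})} If $\sigma$ is an automorphism of order two,
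then $V^\sigma$ is $C_2$-cofinite.

(3) {\rm(\cite{DM}, \cite{Mc})} In (2), the $(-1)$-eigenspace $V^-$ satisfies
$V^-\boxtimes V^-\cong V^\sigma$ as $V^\sigma$-modules.

(4) {\rm(\cite{Z}, \cite{H2})} If $V$ is strongly rational, its irreducible characters
satisfy $\chi_M(-1/\tau)=\sum_{M'}S_{M,M'}\chi_{M'}(\tau)$ with a symmetric matrix $S$.
\end{theorem}

We now fix $N$, $k$ and $c$ as in the introduction, and put
\[
\alpha_\pm=\sqrt k\pm\sqrt{k+1},\qquad t=\alpha_+^2 .
\]
Then $t+t^{-1}=N$ and $c=13-6t-6t^{-1}$. Since $N^2-4$ is not a square, $t$ is irrational
and $\sqrt k$, $\sqrt{k+1}$ are linearly independent over $\Q$. We say that the weight
$p^2-k$ has \emph{momentum} $p$, which is defined up to sign. Put
$p_{r,l}=(r\alpha_++l\alpha_-)/2$. For $r,l\geq1$ let $L_{r,l}$ be the irreducible
Virasoro module of central charge $c$ and highest weight $h_{r,l}=p_{r,l}^2-k$.

\begin{theorem}\label{FF}{\rm(\cite{FF}; see also \cite{FZ})}
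(1) The Verma module of momentum $p$ is irreducible unless $\pm p=p_{r,l}$ with
$r,l\geq1$. In that case its maximal submodule is the irreducible Verma module of
momentum $p_{r,-l}$.

(2) Suppose that a Virasoro module $Q$ is spanned by the coefficients of an intertwining
operator from $L_{r,l}$ and a highest weight module of momentum $p$. Then every
eigenvalue of $L(0)$ on $Q/\sum_{n>0}L(-n)Q$ has momentum $p+p_{i,i'}$ for some
$i\in\{1-r,3-r,\dots,r-1\}$ and $i'\in\{1-l,3-l,\dots,l-1\}$.
\end{theorem}

\begin{theorem}\label{cat}{\rm(\cite{CJ})}
The finite direct sums of the $L_{r,l}$ form a semisimple rigid braided vertex tensor
category $\cO$. Its fusion rules are those of $\mathfrak{sl}_2\times\mathfrak{sl}_2$,
with $L_{r,l}$ corresponding to the tensor product of the modules of dimensions $r$ and
$l$.
\end{theorem}

A nonzero intertwining operator among the $L_{r,l}$ is nonzero on the triple of highest
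weight vectors. Write $L_r=L_{r,r}$, and let $v_r$ be its highest weight vector, of
weight $(r^2-1)k$. We put $W=v_2$ and $X=v_3$. The singular vector of level four gives
\begin{multline}\label{null}
\bigl(L(-1)^4-(8k+4)L(-1)^2L(-2)+16k(k+1)L(-2)^2\\
+(8k+10)L(-1)L(-3)-12(k+1)L(-4)\bigr)W=0,
\end{multline}
as one checks by applying $L(1)$ and $L(2)$.

\section{Vertex operator algebras $U$ and $R$}

We shall put the structures of an algebra and a module on
\[
U=\bigoplus_{r\ \rm odd}L_r,\qquad J=\bigoplus_{r\ \rm even}L_r .
\]
The construction is the gluing procedure of \cite{FZ} and \cite{CKM}, applied to the two
$\mathfrak{sl}_2$ factors of a single Virasoro algebra.

The weights of $J$ lie in $3k+\Z$, and we use a lattice to make them integral. Let
$\Lambda=\Z\beta$ with $(\beta,\beta)=24k$, and let $\epsilon\in\{0,1\}$ be congruent to
$N$ modulo $2$. We add $\frac{\epsilon}{24k}\beta(-2)\1$ to the usual conformal vector of
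$V_\Lambda$. Then $e^{j\beta/2}$ has weight $3kj^2-\epsilon j/2$, which is positive for
$j\ne0$. So $V_\Lambda$ is of CFT type, and $J\otimes V_{\Lambda+\beta/2}$ has positive
integral weights. Let $\Y_\Lambda$ be the usual intertwining operator
$V_{\Lambda+\beta/2}\times V_{\Lambda+\beta/2}\to V_\Lambda$.

\begin{proposition}\label{exist}
$U$ is a simple self-dual vertex operator algebra of CFT type, $J$ is an irreducible
$U$-module, and there is an intertwining operator $\Y:J\times J\to U$ with the following
properties.

(1) $R=(U\otimes V_\Lambda)\oplus(J\otimes V_{\Lambda+\beta/2})$ is a simple
$\Z_2$-graded vertex operator algebra of CFT type, in which two vectors of the second
summand are multiplied by $\Y\otimes\Y_\Lambda$.

(2) A component $L_r\times L_{r'}\to L_{r''}$ of $Y_U$, $Y_J$ or $\Y$ is nonzero exactly
when the fusion rules allow it.

(3) If $k\in\Z$, then $U\oplus J$ is a simple vertex operator algebra.
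\end{proposition}

\begin{proof}
By skew-symmetry, the braiding of $L_{2,1}$ with itself acts on the summand $L_{3,1}$ by
$e^{\pi i(h_{3,1}-2h_{2,1})}=e^{\pi it/2}$. The corresponding number for $L_{1,2}$ is
$e^{\pi i/2t}$. The double braiding of $L_{2,1}$ with $L_{1,2}$ is
$e^{2\pi i(h_{2,2}-h_{2,1}-h_{1,2})}=-1$.

Let $\mathcal P$ be the pointed braided category \cite{JS} on
$\langle g_1,g_2\rangle\cong\Z_2\times\Z_2$ with quadratic form
\[
q(g_1)=1,\qquad q(g_2)=i^{-N},\qquad q(g)=-i^{-N}\quad(g=g_1g_2).
\]
The double braiding of $g_1$ with $g_2$ is $-1$. Hence the objects $L_{2,1}\boxtimes g_1$
and $L_{1,2}\boxtimes g_2$ of the Deligne product $\cO\boxtimes\mathcal P$ generate
subcategories $\mathcal C_1$ and $\mathcal C_2$ which centralize each other.

Both have the fusion rules of $\mathfrak{sl}_2$. Such a category is a Temperley--Lieb
category \cite{KW}, braided by the Kauffman bracket. It is therefore determined by the
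eigenvalue of the braiding on the nontrivial summand of the square of its generator.
These eigenvalues are $e^{\pi it/2}$ and $e^{\pi i/2t}i^{-N}=e^{-\pi it/2}$. So
$\mathcal C_2$ is equivalent to $\mathcal C_1$ with the reversed braiding.

The canonical algebra of this equivalence \cite{CKM} is a simple commutative algebra
\begin{equation}\label{canon}
\bigoplus_{r\geq1}L_r\boxtimes g^{r-1}.
\end{equation}
Its multiplication is defined by pairing dual bases of the spaces of morphisms, so each
component allowed by the fusion rules is nonzero.

The self-braiding of $V_{\Lambda+\beta/2}$ is $e^{6\pi ik}=-i^{-N}$. We may thus identify
$\langle g\rangle$ with the category generated by $V_{\Lambda+\beta/2}$, and
\eqref{canon} becomes $R$. Its twist is trivial because its weights are integers. A
commutative algebra with trivial twist in the direct limit completion of the module
category is a vertex operator algebra extension (\cite{HKL}, \cite{CKM}, \cite{CMY}).
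This proves (1) and (2), with $U$ the commutant of $V_\Lambda$ in $R$.

Since $R$ is simple, $U$ is simple and $J$ is irreducible \cite{DM}. As $8k\geq2$, the
weight one space of $U$ is zero, so $U$ is self-dual. If $k\in\Z$ then $q(g)=1$.
Forgetting $g$ in \eqref{canon} then gives (3).
\end{proof}

From now on $\omega$ and $L(n)$ refer to the conformal vector of $U$. We normalize $\Y$
so that $\Y(W,z)W=z^{-6k}(\1+O(z))$.

\section{A spanning set of $U/C_2(U)$}

\begin{lemma}\label{span}
We have $U=C_2(U)+L_1+L_3$ and $J=C_2(J)+L_2$. In particular $A(U)$ is commutative and is
generated by $[\omega]$ and $[X]$.
\end{lemma}

\begin{proof}
Let $r\geq2$ and $n=4k(r-1)+1$, so that $n\geq2$. The vector $X_{-n}v_r$ has the same
weight as $v_{r+2}$. By Proposition \ref{exist} (2) it is a nonzero multiple of $v_{r+2}$
plus a vector in $L_r+L_{r-2}$, where $L_0=0$. The subspaces $C_2(U)$ and $C_2(J)$ are
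stable under $L(-j)$ for $j>0$, so the first assertion follows by induction on $r$. Thus
$\omega$ and $X$ generate $U/C_2(U)$, and hence $A(U)$. Since $[\omega]$ is central,
$A(U)$ is commutative.
\end{proof}

\begin{proposition}\label{c2}
$U$ is $C_2$-cofinite.
\end{proposition}

\begin{proof}
We first show that $\bar R=R/C_2(R)$ is finite dimensional. Let $\mathfrak p$ be a prime
ideal of $\bar R$. For $a\in L_2$ let $F_a(z)$ be the series obtained by mapping the
coefficients of $\Y(a,z)W$ to $\bar R/\mathfrak p$. Put $F=F_W$. Then $F\neq0$, since its
first coefficient is $1$.

As $V_\Lambda$ is $C_2$-cofinite, its vectors of positive weight map into $\mathfrak p$.
Hence the image of
\[
Y_R(W\otimes e^{\beta/2},z)(W\otimes e^{-\beta/2})
\]
in $\bar R/\mathfrak p$ is $z^{-6k}F(z)$. Modulo $C_2(R)$ this series has no positive
powers of $z$. So $F$ has only finitely many terms.

We have $F_{L(-1)a}=F_a'$. The normally ordered product formula for $\Y(L(-n)a,z)$,
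together with $L(-j)U\subset C_2(U)$ for $j=1$ and $j\geq3$, gives
\[
F_{L(-n)a}=\delta_{n,2}\,\bar\omega F_a+\kappa_nz^{1-n}F_a'+\kappa_n'z^{-n}F_a
\qquad(n\geq2)
\]
for some constants $\kappa_n,\kappa_n'$. Thus \eqref{null} becomes
\[
16k(k+1)\bar\omega^2F+\bar\omega T_2F+T_4F=0,
\]
where $T_i$ sends each power $z^n$ to a scalar multiple of $z^{n-i}$. The highest power
of $z$ in $F$ now shows that $\bar\omega\in\mathfrak p$. As $\mathfrak p$ was arbitrary,
$\bar\omega$ is nilpotent in $\bar R$.

The weight $16k$ of $X_{-1}X$ is less than that of $v_5$. So $\bar X^2$ is a linear
combination of $\bar\omega^{8k}$ and $\bar\omega^{4k}\bar X$, and $\bar X$ is nilpotent
too. By Lemma \ref{span} the even part of $\bar R$ is finite dimensional.

For the odd part, note that $L(-1)a\otimes b$ is congruent modulo $C_2(R)$ to a vector
$a\otimes b'$. By Lemma \ref{span} the odd part is therefore spanned by the products of
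powers of $\bar\omega$ with the images of the vectors $W\otimes b$. These images depend
only on $b$ modulo $C_2(V_{\Lambda+\beta/2})$, which has finite codimension \cite{ABD}.
So $R$ is $C_2$-cofinite.

By Theorem \ref{general} (2), $U\otimes V_\Lambda$ is $C_2$-cofinite, and hence so is
$U$.
\end{proof}

\begin{corollary}\label{current}
$J\boxtimes J\cong U$. Hence $M\mapsto J\boxtimes M$ is an autoequivalence of the
category of $U$-modules whose square is isomorphic to the identity.
\end{corollary}

\begin{proof}
The module $J\boxtimes J$ is nonzero because $\Y\neq0$. Tensor its defining intertwining
operator with $\Y_\Lambda$. We obtain an intertwining operator from two copies of
$J\otimes V_{\Lambda+\beta/2}$ whose coefficients span $(J\boxtimes J)\otimes V_\Lambda$.
By Theorem \ref{general} (3) this module is a quotient of the irreducible module
$U\otimes V_\Lambda$.
\end{proof}

\section{Identities on top levels}

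Let $M$ be an indecomposable $U$-module, let $\pi$ be the projection onto $M(0)$, and let
$x$ be the restriction of $L(0)$ to $M(0)$. By associativity there are intertwining
operators $\Y_1:J\times M\to J\boxtimes M$ and $\Y_2:J\times(J\boxtimes M)\to M$ with
\[
\Y_2(a,z_1)\Y_1(b,z_2)=Y_M(\Y(a,z_1-z_2)b,z_2)
\qquad(|z_1|>|z_2|>|z_1-z_2|>0).
\]
For $a\in L_2$ and ${\rm Re}\,w>0$ define an endomorphism of $M(0)$ by
\[
G_a(w)=\pi\,\Y_2(e^{wL(0)}a,e^w)\Y_1(W,1),\qquad G=G_W .
\]
Near $w=0$ we have
\begin{equation}\label{zero}
G_a(w)=o\bigl(\Y(e^{wL(0)}a,e^w-1)W\bigr).
\end{equation}
So $G_a$ takes values in the image of $A(U)$, which is commutative and contains $x$.

By Corollary \ref{current} the double braiding on $J\boxtimes M$ has the form
$1\boxtimes\mu$ with $\mu\in{\rm End}\,M$. The hexagon axiom and $J\boxtimes J\cong U$
give $\mu^2=1$ (cf.\ \cite{CKL}), so $\mu=\pm1$. Therefore $\Y_1$ has no logarithms, and
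its powers of $z$ lie either in $\Z$ or in $\frac12+\Z$. The same holds for $\Y_2$. It
follows that
\begin{equation}\label{infty}
G(w)=\sum_dG_de^{-dw},
\end{equation}
where $h(M)+d$ runs over the weights of $J\boxtimes M$. These $d$ are bounded below and
lie in one coset of $\Z$ in $k+\frac12\Z$.

Write $\del$ or a prime for $d/dw$, and put
\[
\rho=\tfrac12\coth\tfrac w2,\qquad s=(2\sinh\tfrac w2)^{-2}.
\]
Then $s=\rho^2-\frac14=-\rho'$, $s'=-2\rho s$ and $s''=6s^2+s$. Define
\begin{align*}
D_1&=\del^2+4k\rho\del+k^2-4k(x+k)-6k(2k+1)s,\\
D_2&=\del^2+4(k+1)\rho\del+(k+1)^2-4(k+1)(x+k)+(2-6k-12k^2)s,\\
D&=D_2D_1-16ks\,(x+\rho\del+6k\rho^2).
\end{align*}
The next identity is the equation of \cite{BPZ} for the singular vector \eqref{null},
written on the cylinder.

\begin{proposition}\label{ode}
$DG=0$.
\end{proposition}

\begin{proof}
Let $L[n]$ be Zhu's square bracket Virasoro operators \cite{Z}. The vector $W$ is primary
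of weight $3k$ for them, \eqref{null} holds with square brackets, and
$G_{L[-1]a}=G_a'$.

Insert $\sum_nL(n)e^{-nu}-c/24$ into $G_a(w)$. The result is a rational function of $e^u$
with poles only at $u=w$ and $u=0$ modulo $2\pi i$. Its Laurent series at $u=w$ is
$\sum_{j\in\Z}G_{L[j]a}(u-w)^{-j-2}$, its principal part at $u=0$ is
$3kG_au^{-2}-G_a'u^{-1}$, and it tends to $(x-c/24)G_a$ as ${\rm Re}\,u\to\pm\infty$.
Hence it equals
\[
\Bigl(x-\frac c{24}\Bigr)G_a+\sum_{j\geq-1}\rho_j(u-w)G_{L[j]a}-\rho(u)G_a'+3ks(u)G_a,
\qquad \rho_j=\frac{(-\del)^{j+1}\rho}{(j+1)!}.
\]
Expand at $u=w$, using $\rho(u)=u^{-1}+u/12-u^3/720+\cdots$ and
$L[2]L[-2]W=\frac12W$. With $\cR=x+\frac{3k}4-\rho\del+3ks$ we get
\begin{align*}
G_{L[-2]W}&=(\cR-\tfrac1{24})G,\\
G_{L[-2]^2W}&=\bigl((\cR-\tfrac5{24})(\cR-\tfrac1{24})+\tfrac1{1440}\bigr)G,\\
G_{L[-3]W}&=\bigl((\tfrac1{12}+s)\del+3ks'\bigr)G,\\
G_{L[-4]W}&=\bigl(\tfrac k{80}+\tfrac12s'\del+\tfrac{3k}2s''\bigr)G.
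\end{align*}
By \eqref{null}, $G$ is annihilated by
\begin{multline*}
\del^4-(8k+4)\del^2\cR+(k+1)\del^2+4k(k+1)\cR(4\cR-1)\\
+(8k+10)\del(s\del+3ks')-6(k+1)(s'\del+3ks'').
\end{multline*}
Put $E_1=\del^2-4k\cR$ and $E_2=\del^2-(k+1)(4\cR-1)$. Since
$[\del^2,\cR]=2s\del^2+(6k+1)s'\del+3ks''$, this operator is
\begin{equation}\label{EE}
E_2E_1+s\,(2\del^2-8k\rho\del-6k^2-36k^2s).
\end{equation}
On the other hand $D_1=E_1-6ks$, $D_2=E_2+(6k+2)s$, and as operators
\[
E_2\,s=s\,\bigl(\del^2+4k\rho\del+k^2-4(k+1)(x+k)-(12k^2+20k+2)s\bigr).
\]
So $D_2D_1=E_2E_1+s\,(2\del^2+8k\rho\del+2k^2+16k(x+k)+60k^2s)$, and $D$ is equal to
\eqref{EE}.
\end{proof}

As $w\to+\infty$ we have $De^{-dw}=(K_d(x)+O(e^{-w}))e^{-dw}$, where
\begin{equation}\label{K}
K_d(x)=\prod_{m=N\pm2}\Bigl(\bigl(d-\tfrac m4\bigr)^2-m(x+k)\Bigr).
\end{equation}
The factor with $m=N-2=4k$ comes from $D_1$. For rational $d$ the two roots of $K_d(x)$
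are distinct, because $\sqrt{k/(k+1)}$ is irrational.

\begin{lemma}\label{poly}
The function $g(w)=(2\sinh\frac w2)^{6k}G(w)$ is a Laurent polynomial in $e^{w/2}$. It
satisfies $g(-w)=g(w)$, $g(w+2\pi i)=\pm g(w)$ and $g(0)=1$.
\end{lemma}

\begin{proof}
By \eqref{zero}, $w^{6k}G(w)$ is holomorphic at $0$ with value $1$. The coefficient of the
leading power $w^{-n-4}$ in $Dw^{-n}$ is
\[
(n-6k)(n+2k)(n+2k+3-2t)(n+2k+3-2t^{-1}).
\]
This is nonzero when $6k-n$ is an odd integer. As $D$ is invariant under $w\mapsto-w$, the
odd part of $w^{6k}G(w)$ must vanish.

By \eqref{infty}, $g(w+2\pi i)=\pm g(w)$ for ${\rm Re}\,w>0$. The operator $D$ is singular
only on $2\pi i\Z$, so $g$ is holomorphic near the closed right half plane. Being even, it
extends to an entire function. It grows at most exponentially by \eqref{infty}, and so it
is a Laurent polynomial in $e^{w/2}$.
\end{proof}

\section{Classification I}

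The top level of an irreducible module $M$ is one dimensional by Lemma \ref{span}. So $x$
is the number $h(M)$ and $G$ is a scalar function. The least $d$ with $G_d\neq0$ will be
called the \emph{exponent} of $M$. It satisfies $K_d(x)=0$. The following lemma says that
the smaller of the two possible roots must occur.

\begin{lemma}\label{key}
Let $M$ be irreducible with exponent $d$, and assume that $x\neq0$. Then there are
$m\in\{N-2,N+2\}$ and an integer $j\geq0$, with $j>0$ if $m=N+2$, such that
\[
x=\frac{j^2}{4m}-k,\qquad d=\frac m4-\frac j2 .
\]
\end{lemma}

\begin{proof}
Put $\lambda_\pm=1-t^{\pm1}$, so that $\lambda_++\lambda_-=\lambda_+\lambda_-=-4k$.
Consider the system
\begin{equation}\label{sys}
\begin{aligned}
a'&=b_++b_-,\\
b_\pm'&=2\lambda_\pm\rho\, b_\pm+t^{\pm1}xa+e,\\
e'&=-8k\rho\, e+txb_-+t^{-1}xb_+ .
\end{aligned}
\end{equation}
It is the tensor product of the two hypergeometric equations
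$f''=2\lambda_\pm\rho f'+t^{\pm1}xf$, and was suggested by the screening integrals of
\cite{DF}.

For a solution put $B=e-xa$ and $\nu=\lambda_-b_++\lambda_+b_-+8k\rho a$. Differentiation
gives
\begin{gather*}
B'+8k\rho B=-x\nu,\qquad \nu'+4kB=-8ksa,\\
a''+8k\rho a'-16k\rho^2a-4(k+1)xa=2B-2\rho\nu .
\end{gather*}
If $B=s^kH$, the first two equations read
\begin{equation}\label{recover}
x\nu=-s^k(\del+6k\rho)H,\qquad 8kxa=s^{k-1}D_1H,
\end{equation}
and the third becomes $DH=0$. Since $x\neq0$ and $\lambda_+\neq\lambda_-$, the solution
can be recovered from $H$ by \eqref{recover} and
\begin{equation}\label{recover2}
b_++b_-=a',\qquad \lambda_-b_++\lambda_+b_-=\nu-8k\rho a,\qquad e=B+xa .
\end{equation}
Both solution spaces have dimension four, so every solution of $DH=0$ arises in this way.

We take $H=G$. Then $B=s^{4k}g$ has a pole of order $8k$ at $0$. By Lemma \ref{poly} the
functions $a,e$ are even, $b_\pm$ are odd, all four are rational in $e^{w/2}$, and all
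four change by the same sign under $w\mapsto w+2\pi i$. The determinant
$\delta=ae-b_+b_-$ satisfies $\delta'=-8k\rho\delta$ by \eqref{sys}. So it is a constant
multiple of $s^{4k}$.

We claim that $\delta\neq0$. Suppose that $\delta=0$. If $a=0$ then $b_\pm=0$ and $e=0$,
which is impossible. So $\psi_\pm=b_\pm/a$ are odd rational functions of $e^w$, and
\eqref{sys} gives
\[
\psi_\pm'+\psi_\pm^2=2\lambda_\pm\rho\,\psi_\pm+t^{\pm1}x .
\]
This equation shows that all poles of $\psi_\pm$ are simple, and that those outside
$2\pi i\Z$ have residue $1$. The residue at $0$ is $0$ or $2\lambda_\pm+1$. Also
$\psi_\pm$ has a finite limit $\eta_\pm$ as $w\to+\infty$, with
$\eta_\pm(\eta_\pm-\lambda_\pm)=t^{\pm1}x$.

The sum $\psi_++\psi_-=a'/a$ has an integral residue at $0$, and $\lambda_\pm$ are
irrational. So the two residues at $0$ are both zero or both nonzero. If both were zero,
then $B=a(\psi_+\psi_--x)$ would be regular at $0$. Hence they are $2\lambda_\pm+1$. The
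residue theorem on $\C/2\pi i\Z$ now gives $2\eta_\pm=2\lambda_\pm+r_\pm$ with integers
$r_\pm\geq1$. Therefore
\[
\frac{r_+(r_++2)}{4}\,t^{-1}-\frac{r_+}2\;=\;x\;=\;\frac{r_-(r_-+2)}4\,t-\frac{r_-}2 .
\]
Since $t^{-1}=N-t$, this makes $t$ rational. The claim is proved, and so $e^{4kw}\delta$
has a nonzero limit as $w\to+\infty$.

Both $B$ and $\nu$ are $O(e^{-(d+k)w})$. Suppose first that the factor of $K_d(x)$ with
$m=N-2$ vanishes. Then $D_1G=O(e^{-(d+1)w})$. By \eqref{recover} and \eqref{recover2},
$a$, $b_\pm$ and $e$ are all $O(e^{-(d+k)w})$. The claim gives $d\leq k$, and we take
$j=2(k-d)$.

Otherwise the factor with $m=N+2$ vanishes. The four functions are then
$O(e^{-(d+k-1)w})$, so $d\leq k+1$. Suppose that $d=k+1$. Then $x=-k$, and $a$ is
asymptotic to a multiple of $e^{-2kw}$. By \eqref{recover2}, up to $o(e^{-2kw})$ we have
$b_\pm=\frac12\lambda_\pm a$ and $e=xa$. Thus
$\delta=(x+k)a^2+o(e^{-4kw})=o(e^{-4kw})$, contrary to the claim. So $d<k+1$, and we take
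$j=2(k+1-d)$.
\end{proof}

For irreducible $M$ the difference $h(J\boxtimes M)-h(M)$ is rational. We call $M$
\emph{low} if this difference is nonnegative. At least one of $M$ and $J\boxtimes M$ is
low, and $U$ is low. The exponent of a low module is nonnegative.

\begin{proposition}\label{low}
(1) A low module is determined up to isomorphism by its lowest weight.

(2) A low module other than $U$ has lowest weight $j^2/4m-k$ and exponent $m/4-j/2$, where
$m=N\pm2$, $0\leq j\leq m/2$, and $j>0$ if $m=N+2$.

(3) If $M$ is an indecomposable extension of a low module by itself, then $A(U)$ acts on
$M(0)$ by scalars.
\end{proposition}

\begin{proof}
Let $M_1$ be a low module with lowest weight $x_0$ and exponent $d$. We first check that
$d$ is the least nonnegative rational number with $K_d(x_0)=0$. If $x_0=0$, the rational
roots are $-k$ and $3k$, so $d=3k$. If $x_0\neq0$, we use Lemma \ref{key}. The rational
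roots are $m/4\pm j/2$ when $j>0$, and they are $k$ and $k+1$ when $j=0$. In each case $d$
is the smaller one. In particular $d$ depends only on $x_0$.

Let $M$ be $M_1$, or an indecomposable extension of $M_1$ by itself. The image of $A(U)$
in ${\rm End}\,M(0)$ is a local algebra. By \eqref{zero}, its residue map sends the
function $G$ of $M$ to that of $M_1$. So $G_d$ is invertible.

The composition factors of $J\boxtimes M$ are isomorphic to $J\boxtimes M_1$, so all
indices in \eqref{infty} are nonnegative. For rational $d'$ with $0\leq d'<d$ the operator
$K_{d'}(x)$ is invertible. Proposition \ref{ode} therefore gives $G_{d'}=0$ for these
$d'$, and then $K_d(x)G_d=0$. Hence $K_d(x)=0$. Since $K_d$ has distinct roots, $x$ is the
scalar $x_0$.

By Lemma \ref{poly} we can now write
\[
g(w)=\sum_{0\leq i\leq 3k-d}g_i\cosh\bigl((3k-d-i)w\bigr),
\]
with $i$ an integer. By the Vandermonde determinant, the $g_i$ are fixed linear
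combinations of the Taylor coefficients of $g$ of order at most $2(3k-d)\leq6k$. By
\eqref{zero}, the Taylor coefficient of order $n$ is the zero mode of a sum of vectors of
weight at most $n$, and these vectors do not depend on $M$. For $n<8k$ they lie in $L_1$,
so they act as polynomials in $x$. Thus $g$ is a scalar function which depends only on
$x_0$.

By Proposition \ref{exist} (2), the Taylor coefficient of order $8k$ is a nonzero multiple
of $o(X)$ plus a polynomial in $x$. So $o(X)$ is also a scalar which depends only on
$x_0$. Now (1) and (3) follow from Lemma \ref{span}. By (1), a low module other than $U$
has $x_0\neq0$, and (2) follows from Lemma \ref{key} and $d\geq0$.
\end{proof}

\section{Classification II}

To handle the remaining modules we use the lattice
\[
\Gamma=\Z\alpha_++\Z\alpha_-=\{\,a\sqrt k+b\sqrt{k+1}\mid a,b\in\Z,\ a\equiv b\bmod2\,\}.
\]
A \emph{class} is a set of the form $\pm(p+\Gamma)$. Two classes are equal or disjoint. A
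module has class $C$ if all its irreducible Virasoro subquotients have momentum in $C$.

\begin{lemma}\label{class}
Let $M$ be a $U$-module generated by an $L(0)$-eigenvector $v\in M(0)$ of momentum $p$.
Then $M$ has class $\pm(p+\Gamma)$. If $M$ is irreducible, then $J\boxtimes M$ has class
$\pm(p+\sqrt k+\Gamma)$.
\end{lemma}

\begin{proof}
Let $Q_r$ be the span of the vectors $u_nv'$, where $u\in L_r$ and $v'$ lies in the
Virasoro module generated by $v$. Then $M$ is the sum of the Virasoro modules $Q_r$ with
$r$ odd. Each $Q_r$ is filtered by highest weight modules whose highest weights occur in
$Q_r/\sum_{n>0}L(-n)Q_r$. Their momenta lie in $\pm(p+\Gamma)$ by Theorem \ref{FF} (2).
Since $p_{r,l}-p_{r,-l}\in\Gamma$, Theorem \ref{FF} (1) gives the first assertion.

If $M$ is irreducible then so is $J\boxtimes M$, and it has some class. We have
$\Y_1(W,z)v\neq0$ because $G\neq0$. By Theorem \ref{FF} (2) the class of $J\boxtimes M$
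contains one of $p\pm\sqrt k$, $p\pm\sqrt{k+1}$. All four are congruent modulo $\Gamma$.
\end{proof}

For $m=N\pm2$ and $0\leq j\leq m$ let $C_{j,m}$ be the class of $j/(2\sqrt m)$. Since
$\sqrt k$ and $\sqrt{k+1}$ are independent over $\Q$, these classes are distinct, except
that
\[
C_{0,N-2}=C_{0,N+2}=:C^0,\qquad C_{N-2,N-2}=C_{N+2,N+2}=:C^1 .
\]
Fusion with $J$ exchanges $C_{j,m}$ and $C_{m-j,m}$. The module $U$ has class $C^1$, and
$J$ has class $C^0$. We write $M_0$ for the low module of weight $-k$, whose existence
will be shown in the proof of Theorem \ref{main}.

\begin{lemma}\label{list}
Every irreducible $U$-module has one of the classes $C_{j,m}$. For $0<j<m$ there is at
most one of class $C_{j,m}$. The only possible ones of class $C^0$ are $J$ and $M_0$, and
those of class $C^1$ are $U$ and $J\boxtimes M_0$. If $M_0$ exists, then
$h(J\boxtimes M_0)=0$.
\end{lemma}

\begin{proof}
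Every irreducible module is $M$ or $J\boxtimes M$ for a low $M$. So the first three
assertions follow from Proposition \ref{low} and Lemma \ref{class}, except when $j=m/2$.
In that case $M$ has exponent $0$. Hence $h(J\boxtimes M)=h(M)$, so $J\boxtimes M$ is also
low and is isomorphic to $M$.

The exponent of $M_0$ is $k$, so $0$ is a weight of $J\boxtimes M_0$. The lowest weight of
$J\boxtimes M_0$ is thus a nonpositive integer. Its momentum is $a\sqrt k+b\sqrt{k+1}$ with
$a+b$ odd. The square of this number is rational only if $ab=0$, and it is then at least
$k$. So the lowest weight is $0$.
\end{proof}

\begin{proposition}\label{rational}
$U$ is rational.
\end{proposition}

\begin{proof}
By Theorem \ref{general} (1) it is enough to rule out a nonsplit extension
\[
0\to M_2\to M\to M_1\to0
\]
of irreducible modules. Given one, we have $h(M_1)-h(M_2)\in\Z$.

Suppose that $h(M_1)\neq h(M_2)$. Passing to contragredients, we may assume that
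$h(M_1)<h(M_2)$. Then $M(0)$ is one dimensional and generates $M$. By Lemma \ref{class},
$M_1$ and $M_2$ have the same class. By Lemma \ref{list} they are $M_0$ and $J$. So
$J\boxtimes M$ is a nonsplit extension whose two factors have lowest weight $0$. We may
therefore assume that $h(M_1)=h(M_2)$.

Now $M(0)$ has dimension two. If it had an $A(U)$-stable line complementary to $M_2(0)$,
this line would generate a submodule not containing $M_2$, and $M$ would split. So $M(0)$
is not semisimple. As $A(U)$ is commutative, $M_1\cong M_2$. Replacing $M$ by
$J\boxtimes M$ if necessary, we may assume that $M_1$ is low. This contradicts Proposition
\ref{low} (3).
\end{proof}

Let $q=e^{2\pi i\tau}$, let $\eta$ be Dedekind's function, and put
\[
\Theta_{j,m}=\frac1{\eta}\sum_{n\equiv j\bmod 2m}q^{n^2/4m}.
\]
These functions satisfy $\Theta_{-j,m}=\Theta_{j,m}$ and
\begin{equation}\label{S}
\Theta_{j,m}(-1/\tau)=\frac1{\sqrt{2m}}\sum_{l\bmod 2m}e^{\pi ijl/m}\,\Theta_{l,m}(\tau).
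\end{equation}

\begin{center}
\begin{tabular}{c|c|c}
module&lowest weight&character\\ \hline
$U$&$0$&$\frac12(\Theta_{N-2,N-2}-\Theta_{N+2,N+2})$\\[2pt]
$J$&$3k$&$\frac12(\Theta_{0,N-2}-\Theta_{0,N+2})$\\[2pt]
$M_0$&$-k$&$\frac12(\Theta_{0,N-2}+\Theta_{0,N+2})$\\[2pt]
$J\boxtimes M_0$&$0$&$\frac12(\Theta_{N-2,N-2}+\Theta_{N+2,N+2})$\\[2pt]
$M_{j,m}$&$j^2/4m-k$&$\Theta_{j,m}$
\end{tabular}

\medskip
Table 1. The irreducible $U$-modules. Here $m=N\pm2$ and $0<j<m$.
\end{center}

\begin{theorem}\label{main}
Let $N\geq3$ and $k=(N-2)/4$. Then $U=\mathcal W(2,8k)$ is a strongly rational vertex
operator algebra of central charge $1-24k$ and effective central charge $1$. It is
strongly generated by $\omega$ and a primary vector of weight $8k$. It has exactly $2N+2$
inequivalent irreducible modules, which are given with their characters in Table 1.
\end{theorem}

\begin{proof}
Strong rationality follows from Propositions \ref{exist}, \ref{c2} and \ref{rational}, and
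strong generation from Lemma \ref{span}. By Theorem \ref{FF} (1) the character of $L_r$ is
$(q^{kr^2}-q^{(k+1)r^2})/\eta$. This gives the first two rows of the table. By \eqref{S},
\begin{equation}\label{SU}
\chi_U(-1/\tau)=\frac1{\sqrt{8(N-2)}}\sum_l(-1)^l\Theta_{l,N-2}
-\frac1{\sqrt{8(N+2)}}\sum_l(-1)^l\Theta_{l,N+2},
\end{equation}
where $l$ runs modulo $2(N-2)$ and $2(N+2)$ respectively. This is a linear combination of
irreducible characters by Theorem \ref{general} (4).

If $M$ has class $C$, then $\eta\chi_M$ involves only the powers $q^{p^2}$ with $p\in C$.
The same is true of $\eta\Theta_{j,m}$ with $C=C_{j,m}$. So we can compare the two
expressions for \eqref{SU} one class at a time, using Lemma \ref{list}.

For $0<j<m$ the part of class $C_{j,m}$ is a nonzero multiple of $\Theta_{j,m}$. Hence
there is a module $M_{j,m}$ of this class. Its character is $\Theta_{j,m}$, because its top
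level is one dimensional. The parts of class $C^0$ and $C^1$ are not multiples of $\chi_J$
and $\chi_U$. Hence $M_0$ exists. Comparing leading coefficients, we find constants $a$ and
$b\neq-\frac12$ with
\[
\chi_{M_0}=a\Theta_{0,N-2}+(1-a)\Theta_{0,N+2},\qquad
\chi_{J\boxtimes M_0}=\tfrac12\Theta_{N-2,N-2}+b\,\Theta_{N+2,N+2}.
\]
There are thus exactly $4+(N-3)+(N+1)=2N+2$ irreducible modules, and their characters are
linearly independent.

To find $a$ and $b$, let $m=N+2$ and $M=M_{1,m}$. We have
\[
\Theta_{0,m}=\chi_{M_0}-2a\chi_J,\qquad
(b+\tfrac12)\Theta_{m,m}=\chi_{J\boxtimes M_0}-\chi_U .
\]
So \eqref{S} gives
\[
S_{M,J}=\frac{-2a}{\sqrt{2m}},\quad S_{J,M}=\frac{-1}{\sqrt{2m}},\quad
S_{M,U}=\frac1{(b+\frac12)\sqrt{2m}},\quad S_{U,M}=\frac1{\sqrt{2m}} .
\]
Since $S$ is symmetric, $a=b=\frac12$. Finally $h_{\min}=-k$, so $\tilde c=1$.
\end{proof}

\begin{corollary}
For every positive integer $k$ the vertex operator algebra $\mathcal W(2,3k)=U\oplus J$ is
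strongly rational. It has exactly $2k+5$ inequivalent irreducible modules.
\end{corollary}

\begin{proof}
By Proposition \ref{exist} (3) and Corollary \ref{current} it is a simple current
extension of $U$, and so it is strongly rational \cite{Y}. Its irreducible modules come
from the orbits $\{M,J\boxtimes M\}$ with $h(J\boxtimes M)-h(M)\in\Z$. An orbit with two
elements gives one module, and a fixed point gives two \cite{Y}. We have
$J\boxtimes M_{j,m}\cong M_{m-j,m}$, and the difference of their weights is integral
exactly when $j$ is even. Including the orbits of $U$ and $M_0$, we find $2+(k-1)+k$ orbits
with two elements, and two fixed points.
\end{proof}

\begin{remark}
For $N=3$ we have $c=-5$, and the weights in Table 1 are
$0,\frac34,-\frac14,0,-\frac15,-\frac1{20},\frac15,\frac{11}{20}$. These agree with the
weights for the tensor product of the Virasoro minimal models of central charges $-22/5$
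and $-3/5$. For $N\geq4$ the weight one space of $U$ is zero and the weight two space is
$\C\omega$, so no such factorization exists.
\end{remark}

\begin{remark}
Table 1 and \eqref{S} determine the matrix $S$. By the Verlinde formula \cite{H2} they
therefore determine all fusion rules of $U$.
\end{remark}

\end{document}
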